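\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ev}[1]{\langle #1 \rangle}

\begin{document}

\title{Springer Isomorphisms And Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in separably good characteristic $p$. Sobaje proved that $G$ has a Springer isomorphism which agrees with Serre's exponential on unipotent radicals of class less than $p$, respects $p$-th powers, and embeds truncated Witt groups in $G$. We give a short proof of this theorem. Starting from the Springer isomorphism of Bardsley and Richardson, we use the fundamental theorem on symmetric polynomials to evaluate power series with constant term $1$ at nilpotent elements of $\textup{Lie}(G)$. Evaluating the Artin-Hasse series then gives the required map in every type.
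\end{abstract}

\maketitle

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with Lie algebra $\g$, nilpotent variety $\N \subseteq \g$ and unipotent variety $\U \subseteq G$. Suppose that $p$ is \textit{separably good}: it is good for $G$, and the simply connected covering $G_{sc} \to G$ is separable. By a theorem going back to Springer \cite{Sp}, there are then $G$-equivariant isomorphisms $\N \to \U$, called Springer isomorphisms.

If the unipotent radical $U_P$ of a parabolic subgroup $P$ has nilpotence class less than $p$, Serre's reduction of the exponential map gives a canonical isomorphism $\varepsilon_P: \textup{Lie}(U_P) \to U_P$. McNinch \cite[Remark 27]{M3} and Carlson, Lin and Nakano \cite[\S 2.7]{CLN} asked whether one Springer isomorphism can induce all of the maps $\varepsilon_P$. Sobaje \cite[Theorem 4.1]{So1} showed that it can, and that it may also be chosen to respect $p$-th powers and to embed Witt groups in $G$. His proof uses the Artin-Hasse series for classical groups, following Proud \cite{P} and McNinch \cite{M1}. For exceptional groups it rests on Seitz's results on saturation and unipotent centralizers \cite{Sei1,Sei2}. A second, uniform proof, incorporating ideas of Deligne, is given in \cite{So2}. There the $[p]$-map is lifted to $\mathbb{Z}_{(p)}$, a modified Artin-Hasse exponential is formed in characteristic $0$ and shown to be $p$-integral on the nilradical of a Borel subalgebra, and its reduction is extended to $\N$. That paper also obtains integral and classification results which we do not address.

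In this paper we prove the full statement of \cite[Theorem 4.1]{So1} (Theorem \ref{main} below) by an elementary argument over $k$. For a nilpotent matrix $X$ and a polynomial $f(t) = \prod_i (1+a_it)$, we have $f(X) = \prod_i (1+a_iX)$. For general $G$ we replace the map $X \mapsto 1+X$ by a Springer isomorphism $\psi$, and put
$$f\ev{X} = \prod_i \psi(a_iX).$$
This product is symmetric in the $a_i$ and of bounded degree, so it depends polynomially on finitely many coefficients of $f$. It therefore makes sense for the Artin-Hasse series $e_p$, and the map we want is $X \mapsto e_p\ev{X}$. Its compatibility with $p$-th powers and Witt groups is inherited from two classical identities for $e_p$, and the agreement with $\varepsilon_P$ follows by counting the roots of a polynomial.

The one substantial input is the Bardsley-Richardson form of Springer's existence theorem, on which \cite{So1} also relies, through \cite[Theorem 35]{M2}. We need no lift to characteristic $0$, and nothing about regular elements, centralizers, associated cocharacters or $A_1$ subgroups. The type of $G$ enters only in the preliminaries.

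The device of turning a curve in a commutative group into a homomorphism by means of symmetric functions is classical. It underlies Rosenlicht's generalized Jacobians \cite[Chapters III and V]{Ser} and Cartier's theory of curves in formal groups \cite{Ca}, and our passage from $\psi$ to $e_p\ev{\,\cdot\,}$ is a version of Cartier's passage from a curve to its $p$-typical part. What is added here is its application to the curves $a \mapsto \psi(aX)$, for all $X \in \N$ at once. No result from either theory is assumed.

\section{Preliminaries}

\subsection{Notation and Conventions}

We regard $G$ as a closed subgroup of some $GL_n$, so that $\g \subseteq \gl_n$ and $X^{[p]}$ is the matrix power $X^p$. The varieties $\N$ and $\U$ are reduced, and $G$ acts on them and on $\gl_n$ by conjugation. We write $\uu_P = \textup{Lie}(U_P)$, and call $P$ \textit{restricted} if $U_P$ has nilpotence class less than $p$.

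As $\N$ is a closed cone, $k[\N]$ is a graded algebra generated in degree $1$. Every morphism from $\N$ to a $G$-module is a finite sum of homogeneous components, and these are equivariant if the morphism is. We write $O(a^2)$ for a polynomial in $a$, with matrix coefficients, that is divisible by $a^2$.

\subsection{Springer Isomorphisms}

We quote the following from \cite[\S 9.3]{BR}; see also \cite[Lemma 5.13]{Co}. For the trace forms, see \cite[I.5.3]{SS}.

\begin{thm}\label{BR}
Let $G$ be simply connected and not of type $A$, and let $p$ be good. Let $\rho: G \to GL(V)$ be the natural representation in types $B,C,D$, and the adjoint representation otherwise. Then the trace form of $V$ is non-degenerate on $\g$. If $\textup{pr}: \gl(V) \to \g$ denotes the resulting orthogonal projection, the equivariant morphism
$$L: G \to \g, \qquad L(g) = \textup{pr}(\rho(g)-1),$$
restricts to an isomorphism $\U \to \N$.
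\end{thm}

That $L$ respects $p$-th powers is due to McNinch \cite[Theorem 35]{M2}. We include a proof.

\begin{lemma}\label{start}
If $p$ is separably good for $G$, there is a Springer isomorphism $\psi$ such that, for all $X \in \N$,
\begin{equation}\label{psi}
\psi(aX) = 1 + aX + O(a^2) \qquad \text{and} \qquad \psi(X)^p = \psi(X^{[p]}).
\end{equation}
\end{lemma}

\begin{proof}
The covering $G_{sc} \to G$ is \'etale with central kernel of order prime to $p$, so it identifies the restricted Lie algebras and the unipotent varieties of the two groups. We may thus assume that $G$ is simply connected. For a special linear group take $\psi(X) = 1+X$. Otherwise let $\psi$ be the inverse of $L|_{\U}$. The first identity holds because $L(1)=0$ and $dL_1$ is the identity.

For the second it suffices to show that $L(g^p) = L(g)^{[p]}$ for all $g \in G$. Give $G$ its split $\Fp$-structure, over which $\rho$ and $L$ are defined, and let $T$ be a split maximal torus. By equivariance $L(T) \subseteq \g^T = \textup{Lie}(T)$. In the standard coordinates on $T$ and $\textup{Lie}(T)$, the map $L|_T$ is given by Laurent polynomials over $\Fp$, while both $p$-th power operations raise each coordinate to the $p$-th power. So the identity holds on $T$, hence on the dense union of the conjugates of $T$, hence on $G$.
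\end{proof}

\subsection{The Exponential For A Restricted Parabolic}

Let $P$ be restricted. The Baker-Campbell-Hausdorff formula makes $\uu_P$ an algebraic group, and Serre's map $\varepsilon_P: \uu_P \to U_P$ is the $P$-equivariant isomorphism of algebraic groups whose tangent map is the identity \cite[\S 5]{Sei1}. The $j$-th power of $Y$ in the group $\uu_P$ is $jY$, so
\begin{equation}\label{powers}
\varepsilon_P(jY) = \varepsilon_P(Y)^j \qquad (Y \in \uu_P,\ j \in \mathbb{Z}).
\end{equation}

\subsection{The Artin-Hasse Series And Witt Groups}

Let $\Lambda$ be the multiplicative group $1+tk[\![t]\!]$. The series $E_p(t) = \exp\big(\sum_{i \ge 0} t^{p^i}/p^i\big)$ has coefficients in $\mathbb{Z}_{(p)}$, and we let $e_p(t) = 1 + t + \cdots \in \Lambda$ be its reduction modulo $p$. Since the coefficients of $e_p$ lie in $\Fp$, we have
\begin{equation}\label{frob}
e_p(t)^p = e_p(t^p).
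\end{equation}
Let $\W$ be the additive group of Witt vectors over $k$, and $\W_m$ its quotient of vectors of length $m$. The map
\begin{equation}\label{witt}
\W \to \Lambda, \qquad (a_0,a_1,\ldots) \mapsto \prod_{i \ge 0} e_p(a_it^{p^i}),
\end{equation}
is a homomorphism \cite[V.16]{Ser}. Indeed, with indeterminates $a_i$ we have $\prod_i E_p(a_it^{p^i}) = \exp\big(\sum_j w_jt^{p^j}/p^j\big)$, and the ghost components $w_j = \sum_{i \le j} p^ia_i^{p^{j-i}}$ are additive by the definition of Witt addition.

\subsection{Degrees Of Equivariant Maps}

Both of the following bounds come from comparing torus weights. Related computations appear in \cite[\S 3]{So2}, and the fact about nilpotence classes that we reprove for (2) is in \cite[Proposition 4.4]{M1}, with a correction in \cite{M2}.

\begin{lemma}\label{degree}
\leavevmode
\begin{enumerate}
\item There is an integer $N \ge 1$ such that every $G$-equivariant morphism $\N \to \gl_n$ which is homogeneous of degree greater than $N$ is zero.
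\item If $P$ is restricted, every $P$-equivariant morphism $\uu_P \to \uu_P$ is a polynomial map of degree less than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be any parabolic subgroup, and choose a maximal torus and a Borel subgroup $T \le B \le P$, the roots of $B$ being positive. Write a $T$-equivariant morphism from $\uu_P$ to a $T$-module $M$ as a polynomial in the root coordinates $x_\alpha$. The coefficient of $x_{\alpha_1}\cdots x_{\alpha_d}$ has weight $\alpha_1 + \cdots + \alpha_d$. So a term of degree $d$ can occur only if some weight of $M$ is a sum of $d$ roots of $\uu_P$.

(1) Take $P=B$ and $M = \gl_n$, and let $N$ be the greatest height of a weight of $M$ in the root lattice. A morphism as in (1) then vanishes on $\uu_B$, hence on $G\cdot\uu_B = \N$.

(2) For a positive root $\alpha$, let $\ell(\alpha)$ be the sum of its coefficients on the simple roots that occur in $\uu_P$. A root which is a sum of $d$ roots of $\uu_P$ has $\ell \ge d$, so it is enough to show that $\ell(\alpha)<p$ for all $\alpha$. Let $\uu_P = \uu^1 \supseteq \uu^2 \supseteq \cdots$ be the lower central series. Its terms are ideals of $\textup{Lie}(P)$, and they lie in the Lie algebras of the corresponding terms for $U_P$ \cite[3.17]{Bo}. Thus $\uu^p = 0$. A positive root $\alpha$ is reached from a simple root by adding one simple root at a time, through positive roots. The Chevalley structure constants are nonzero in $k$ because $p$ is good, so $\g_\alpha$ is an iterated bracket of simple root spaces. Of these, $\ell(\alpha)$ lie in $\uu_P$ and the rest lie in $\textup{Lie}(P)$. Hence $0 \ne \g_\alpha \subseteq \uu^{\ell(\alpha)}$ whenever $\ell(\alpha) \ge 1$, and so $\ell(\alpha)<p$.
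\end{proof}

\section{Evaluating Power Series In General Type}

Fix a Springer isomorphism $\psi$ satisfying \eqref{psi}, and an integer $N$ as in Lemma \ref{degree}(1).

\begin{prop}\label{calculus}
There is a map $\Lambda \times \N \to \U$, written $(f,X) \mapsto f\ev{X}$, with the following properties, where $f = 1 + c_1t + c_2t^2 + \cdots$.
\begin{enumerate}
\item It is a morphism in $(c_1,\ldots,c_N,X)$, independent of the other coefficients of $f$, and it is $G$-equivariant in $X$.
\item For each $X$, the map $f \mapsto f\ev{X}$ is a homomorphism $\Lambda \to G$.
\item $f\ev{aX} = 1 + ac_1X + O(a^2)$.
\item If $a \in k$ and $q = p^i$ with $i \ge 0$, then $f(at^q)\ev{X} = f\ev{aX^{[q]}}$.
\end{enumerate}
\end{prop}

\begin{proof}
For fixed $X$, the elements $\psi(aX)$ with $a \in k$ commute. Indeed, let $a \ne 0$. The element $u = \psi(aX)$ centralizes itself, and $\psi$ is equivariant and injective, so $u$ centralizes $aX$. It then centralizes every $bX$, and so every $\psi(bX)$.

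For $r \ge N$, the product
$$F_r(a_1,\ldots,a_r;X) = \psi(a_1X)\cdots\psi(a_rX)$$
is therefore a symmetric polynomial in the $a_i$, whose coefficients are equivariant morphisms $\N \to \gl_n$. Scaling all of the $a_i$ has the same effect as scaling $X$, so the coefficient of a monomial of degree $d$ is homogeneous of degree $d$. By Lemma \ref{degree}(1), $F_r$ has total degree at most $N$ in the $a_i$. The fundamental theorem on symmetric polynomials now gives a unique polynomial $Q_r$ in $N$ variables, with coefficients of the same kind, such that
$$F_r(a_1,\ldots,a_r;X) = Q_r(\sigma_1,\ldots,\sigma_N;X),$$
where $\sigma_j$ is the $j$-th elementary symmetric function of $a_1,\ldots,a_r$. Setting $a_{r+1}=0$ shows that $Q_{r+1} = Q_r$. Call this common polynomial $Q$, and define
$$f\ev{X} = Q(c_1,\ldots,c_N;X).$$

Since $k$ is algebraically closed, every $f \in \Lambda$ is congruent modulo $t^{N+1}$ to a product $\prod_{i=1}^r(1+a_it)$, and we may add factors with $a_i=0$ to make $r \ge N$. For any such product,
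\begin{equation}\label{product}
f\ev{X} = \psi(a_1X)\cdots\psi(a_rX).
\end{equation}
This is a product of commuting unipotent elements of $G$, so it lies in $\U$, and (1) follows. Property (2) is immediate from \eqref{product}. So is (3), by \eqref{psi} and the equality $c_1 = \sum a_i$.

Both sides of (4) are multiplicative in $f$ and depend only on $f$ modulo $t^{N+1}$, so we may take $f = 1+bt$. Choose $c \in k$ with $c^q = ab$. Then $f(at^q) = (1+ct)^q$, and by \eqref{psi},
$$f(at^q)\ev{X} = \psi(cX)^q = \psi(abX^{[q]}) = f\ev{aX^{[q]}}. \qedhere$$
\end{proof}

We now define
$$\phi: \N \to \U, \qquad \phi(X) = e_p\ev{X}.$$
By Proposition \ref{calculus} this is an equivariant morphism, and it satisfies
\begin{equation}\label{phi}
\phi(aX) = 1 + aX + O(a^2), \qquad \phi(aX^{[p^i]}) = e_p(at^{p^i})\ev{X}.
\end{equation}

\begin{prop}\label{iso}
The map $\phi$ is a Springer isomorphism.
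\end{prop}

\begin{proof}
We show that the equivariant morphism $\theta = \psi^{-1}\circ\phi: \N \to \N$ has finite order, and so is invertible. The curves $a \mapsto \phi(aX)$ and $a \mapsto \psi(aX)$ in $\U$ agree to first order at $0$, so $\theta(aX) = aX + O(a^2)$. Let $\mathfrak{m} \subseteq k[\N]$ be the ideal of the origin, and let $D = \theta^*-1$. Then $D$ sends linear functions into $\mathfrak{m}^2$, and since $\theta^*$ is an algebra homomorphism, $D(\mathfrak{m}^j) \subseteq \mathfrak{m}^{j+1}$ for all $j \ge 1$.

Let $q \ge N$ be a power of $p$. As $k$ has characteristic $p$, we have $(\theta^*)^q - 1 = D^q$, and this operator sends linear functions into $\mathfrak{m}^{q+1}$. Thus all homogeneous components of the equivariant morphism $\theta^q - \textup{id}: \N \to \gl_n$ have degree greater than $N$, where $\theta^q$ is the $q$-fold composite. By Lemma \ref{degree}(1), $\theta^q = \textup{id}$.
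\end{proof}

\section{Explicit Formulas For Classical Groups}

This section only illustrates the construction. For $SL_n$ with $\psi(X) = 1+X$, formula \eqref{product} gives $f\ev{X} = f(X)$. Hence $\phi(X) = e_p(X)$, which is the map used in \cite{So1}.

For $SO_n$ or $Sp_n$ with $p>2$, the Cayley transform $\psi(X) = (1+X/2)(1-X/2)^{-1}$ satisfies \eqref{psi}, and may be used in place of the map from Theorem \ref{BR}. It gives $f\ev{X} = f(X/2)f(-X/2)^{-1}$. Since $e_p(-t) = e_p(t)^{-1}$ for odd $p$, we obtain $\phi(X) = e_p(X/2)^2$.

\section{The Main Result}

\begin{thm}[Sobaje]\label{main}
Let $G$ be a simple algebraic group for which $p$ is separably good. There is a Springer isomorphism $\phi: \N \to \U$ with the following properties.
\begin{enumerate}
\item $\phi|_{\uu_P} = \varepsilon_P$ for every restricted parabolic subgroup $P$.
\item $\phi(X^{[p]}) = \phi(X)^p$ for every $X \in \N$.
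\item Let $0 \ne X \in \N$, and let $m$ be minimal with $X^{[p^m]}=0$. Then
$$(a_0,\ldots,a_{m-1}) \mapsto \phi(a_0X)\phi(a_1X^{[p]})\cdots\phi(a_{m-1}X^{[p^{m-1}]})$$
is an injective homomorphism of algebraic groups $\W_m \to G$, and in fact a closed embedding.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\phi(X) = e_p\ev{X}$, which is a Springer isomorphism by Proposition \ref{iso}. We prove (2), (3) and (1) in that order.

\medskip
(2) By Proposition \ref{calculus}(2), \eqref{frob} and \eqref{phi},
$$\phi(X)^p = (e_p^{\,p})\ev{X} = e_p(t^p)\ev{X} = \phi(X^{[p]}).$$

\medskip
(3) Compose the homomorphism \eqref{witt} with the homomorphism $f \mapsto f\ev{X}$. By \eqref{phi}, the result is the homomorphism $\W \to G$ that sends $(a_0,a_1,\ldots)$ to $\prod_i \phi(a_iX^{[p^i]})$. Its factors commute, and those with $i \ge m$ are trivial. It therefore descends to $\W_m$, where it is the morphism in the statement.

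Suppose that $a_j$ is the first nonzero coordinate of an element of $\W_m$, and put $q = p^{m-1-j}$. By (2), the $q$-th power of its image is $\phi(a_j^qX^{[p^{m-1}]}) \ne 1$. So the homomorphism is injective. By \eqref{phi}, its differential at the identity sends the coordinate vectors to $X, X^p, \ldots, X^{p^{m-1}}$. These are distinct nonzero powers of a nilpotent matrix, hence are linearly independent, and the homomorphism is a closed embedding.

\medskip
(1) Choose a cocharacter $\lambda$ such that $U_P$ is the set of $g \in G$ with $\lim_{s \to 0}\lambda(s)g\lambda(s)^{-1} = 1$. It contracts $\uu_P$ to $0$, so $\phi(\uu_P) \subseteq U_P$ by equivariance. We can thus form the $P$-equivariant morphism
$$\eta = \varepsilon_P^{-1}\circ\phi: \uu_P \to \uu_P.$$

Let $0 \ne X \in \uu_P$. By \eqref{powers}, $U_P$ has exponent $p$, so (2) gives $X^{[p]}=0$. By (3) with $m=1$ we have $\phi(jX) = \phi(X)^j$ for all integers $j$, and then \eqref{powers} gives $\eta(jX) = j\eta(X)$. The polynomial
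$$a \mapsto \eta(aX) - a\eta(X)$$
thus vanishes at all $p$ points of $\Fp$. It has degree less than $p$ by Lemma \ref{degree}(2), so it is zero. On the other hand $\eta(aX) = aX + O(a^2)$, by \eqref{phi} and the fact that the tangent map of $\varepsilon_P$ is the identity. Comparing coefficients of $a$ gives $\eta(X) = X$, that is, $\phi(X) = \varepsilon_P(X)$.
\end{proof}

\end{document}
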